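\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\RC}{\mathsf{RunCount}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\pre}{\mathsf{pred}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\para}[1]{\paragraph*{#1}}

\title{The Complexity of the Dynamic Run-Length BWT is $\tilde\Theta(n^{2/5})$,\\
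and Approximate LZ77 Takes Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The run-length Burrows--Wheeler transform (BWT) and the LZ77 factorization are the two main ways of compressing repetitive text. Boneh, Golan and Kraus showed that maintaining LZ77 under edits costs $\tilde\Theta(n^{2/3})$ time, and asked what happens for the run-length BWT and for the substring complexity $\delta$. We answer both questions with upper bounds and matching conditional lower bounds.

For every $\alpha\in[0,1/2]$ we maintain the run-length BWT deterministically with $\Ot(n^\alpha)$ amortized update time and $\Ot(n^{\min(1-\alpha,\,2-4\alpha)})$ query time. In particular, all operations can be supported in $\Ot(n^{2/5})$ time, although one edit may create $\Omega(\sqrt n)$ runs. The whole trade-off is optimal under the three-dimensional version of the Online Matrix-Vector hypothesis. For $\delta$, the right exponent is $1/2$.

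We then show that these polynomial costs are due to exactness alone. With polylogarithmic time per operation, one can $(1+\eps)$-approximate the LZ77 size, the number of BWT runs and $\delta$, and access any phrase of an LZ77-like factorization whose size is within a factor $1+\eps$ of optimal.
\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform (BWT)~\cite{BW94} lists the letters of a string $S[1..n]$ in the lexicographic order of the text that follows them. Letters with similar contexts end up side by side, so the transform of a repetitive string consists of a small number $r$ of runs of equal letters, and can be stored in $O(r)$ words. The transform underlies bzip2, standard DNA read aligners, and the $r$-index~\cite{GNP20}.

The number $r$ is one of three standard, efficiently computable measures of repetitiveness. The other two are the number $z$ of phrases in the LZ77 factorization~\cite{LZ77}, and the substring complexity $\delta=\max_k d_k/k$, where $d_k$ counts the distinct substrings of length $k$~\cite{RRRS13,KNP23}. The three are within polylogarithmic factors of one another~\cite{KK20,KNP23}.

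This paper asks what it costs to keep them up to date while letters of $S$ are inserted, deleted and substituted. For LZ77, Bannai, Charalampopoulos and Radoszewski~\cite{BCR24} treated updates at the ends of the string. Boneh, Golan and Kraus~\cite{BGK25} then gave a fully dynamic structure with $\Ot(n^{2/3})$ update time,\footnote{$\Ot$ hides factors polylogarithmic in $n$. As in~\cite{BGK25}, $\tilde\Theta$ refers to an upper bound that is matched, up to $n^{o(1)}$ factors, by a conditional lower bound.} and a matching lower bound under SETH. They left the run-length BWT and the substring complexity as open problems.

Less is known about these two. The run-length BWT and $\delta$ can be maintained when the string grows at one end~\cite{OTIS17,KN25}. For arbitrary edits, the algorithm of Salson et al.~\cite{SLLM09} and the dynamic $r$-index of Nishimoto and Tabei~\cite{NT25} take time proportional to the length of the longest repeat, which can be $\Omega(n)$. The dynamic suffix array of Kempa and Kociumaka~\cite{KK22} returns any single letter of the BWT in $\Ot(1)$ time, but it does not count runs. To our knowledge, no $O(n^{1-\eps})$ bound valid for all strings was known for maintaining either $r$ or $\delta$. In polylogarithmic time, the three measures could be approximated within polylogarithmic factors, using the size of a dynamic grammar~\cite{NIIBT16}.

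We find that the three measures have three different exponents: $2/3$ for LZ77, $1/2$ for $\delta$, and $2/5$ for the run-length BWT. The last is perhaps unexpected. For LZ77, the update time equals the amount by which one edit can change $z$~\cite{FSNI25}. One edit can change $r$ by $\Omega(\sqrt n)$~\cite{GILRSU24}, so our algorithm has to count new runs without looking at most of them.

\subsection{Our Contribution}

We use the counterpart of the LZ77 interface of~\cite{BGK25}.
\begin{enumerate}
\item $\mathsf{SelectRun}(k)$: return the letter and the endpoints of the $k$th run of the BWT.
\item $\mathsf{ContainingRun}(x)$: return the letter and the endpoints of the run containing $\BWT[x]$.
\item $\RC(x)$: return the number of runs of $\BWT[1..x]$. Thus $r=\RC(n)$.
\end{enumerate}

\begin{problem}[Fully Dynamic Run-Length BWT]\label{prb}
Preprocess a string $S$, and then support edits of $S$ interleaved with the three queries above.
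\end{problem}

Throughout, update times are amortized, query times are worst-case, and $n$ is the current length of $S$.

\begin{theorem}\label{thm:ub}
For every $\alpha\in[0,1/2]$, Problem~\ref{prb} has a deterministic solution with $\Ot(n)$ preprocessing time, $\Ot(n^\alpha)$ update time and $\Ot(n^{\min(1-\alpha,\,2-4\alpha)})$ query time.
\end{theorem}

Taking $\alpha=2/5$ gives $\Ot(n^{2/5})$ time for every operation, and $\alpha=1/2$ gives polylogarithmic queries. Every point of the curve is conditionally optimal. We use the $\mathrm{OuMv}_c$ hypotheses of Jin and Xu~\cite{JX22}, stated in Section~\ref{sec:lb}. The case $c=2$ is equivalent to the Online Matrix-Vector (OMv) hypothesis~\cite{HKNS15}.\footnote{Several hypotheses about static problems, including ETH, were recently reported to be false; see the account in~\cite{Fis26}. We use none of them, and we know of no refutation of OMv or $\mathrm{OuMv}_c$.}

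\begin{theorem}\label{thm:lb}
Let $\alpha,\beta\ge0$ satisfy $\beta<\min(1-\alpha,2-4\alpha)$. Under the $\mathrm{OuMv}_3$ hypothesis, Problem~\ref{prb} has no solution with polynomial preprocessing time, $O(n^\alpha)$ update time and $O(n^\beta)$ query time, even if all edits are substitutions.

The OMv hypothesis suffices if $\beta<1-2\alpha$. It also suffices if $\alpha<1/3$, and then the bound holds even if the only query asks for $r$.
\end{theorem}

The next theorem settles the question for the substring complexity.

\begin{theorem}\label{thm:delta}
The exact value of $\delta$ can be maintained deterministically with $\Ot(n)$ preprocessing time and $\Ot(\sqrt n)$ time per edit. If the $\mathrm{OuMv}_c$ hypothesis holds for every $c$, then for no $\eps>0$ can it be maintained with polynomial preprocessing time and $O(n^{1/2-\eps})$ time per substitution.
\end{theorem}

Finally, allowing a factor $1+\eps$ removes all of these polynomial costs, including the $n^{2/3}$ of~\cite{BGK25}. This cannot be done by occasional recomputation, because a single edit can change $z$ or $r$ by a constant factor even when they are polynomially large~\cite{FSNI25,GILRSU24}.

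\begin{theorem}\label{thm:apx}
There is a data structure with $\Ot(n)$ preprocessing time and $\Ot(1)$ time per edit that, for any $\eps\in(0,1)$, answers the following queries in $\Ot(\eps^{-3})$ time, correctly with high probability.
\begin{enumerate}
\item Return $(1+\eps)$-approximations of $z$, $r$ and $\delta$.
\item For an LZ77-like factorization $F$ of $S$ with at most $(1+\eps)z$ phrases, return $|F|$, the $k$th phrase, or the phrase containing a given position together with its number. A phrase is reported with an earlier occurrence if it has one.
\end{enumerate}
Queries made with the same $\eps$ between two consecutive edits refer to the same $F$. The edits may depend on earlier answers.
\end{theorem}

\subsection{Technical Overview}

\para{Why runs are hard to count.}
Group the suffixes by their first $\tau$ letters. An edit moves only $O(\tau)$ suffixes to another group, but it may reorder many groups internally. By the bound on irreducible LCP values~\cite{KMP09}, only $\Ot(n/\tau)$ run boundaries lie inside groups. Listing them gives update time $\Ot(\tau)$ and query time $\Ot(n/\tau)$.

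To do better, one has to understand the borders between groups. One edit can change the last BWT letter of many groups, and an unrelated edit can change the first letters of the groups that follow them. Whether two runs merge depends on both edits. In this way $r$ can encode an arbitrary bilinear form, which is the source of our lower bound.

\para{A quadratic formula for the number of runs.}
The algorithm rests on a converse. We partition the suffixes into blocks by prefixes of length $\Ot(\tau)$, in the manner of synchronizing sets~\cite{KK19,KK22} and prefix-free parsing~\cite{BGKLMM19}, and give each block a default BWT letter. Among any $\tau$ consecutive text positions, only $\Ot(1)$ deviate from the default. We can afford to keep these exceptions sorted. What remains unknown is which of the gaps between them contain a suffix. The number of runs is a polynomial of degree two in these bits (Section~\ref{sec:cells}).

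\para{Describing all the bits at once.}
Each bit says whether a rectangle avoids a set of points that are sampled sparsely from the text. This remains true in periodic regions. The rectangles are laminar in one coordinate. For such rectangles we show that, after $m$ points change, the set of empty rectangles is a union of $\Ot(m)$ boxes in coordinates fixed \emph{before} the changes (Section~\ref{sec:rect}). The polynomial can then be evaluated with $\Ot(m^2)$ range sums.

\para{Keeping $m$ small.}
Only $\Ot(n/k)$ quadratic terms are sensitive to edits at distance more than $k$. We rebuild the structure for the terms of reach about $k$ every $n/(k\tau)$ updates, at amortized cost $\Ot(\tau)$. Each update changes $\Ot(k/\tau)$ points that matter to these terms. Hence $m=\Ot(n/\tau^2)$ for every $k$, and a query takes $\Ot(n^2/\tau^4)$ time (Section~\ref{sec:alg}).

\para{Approximation.}
From a locally consistent parsing we extract $\Ot(\delta)$ positions that hit the leftmost occurrence of every substring. An edit changes only $\Ot(1)$ of them. Sampling around these positions finds phrases, distinct substrings and run boundaries with known probabilities (Section~\ref{sec:apx}).

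\subsection{Open Problems}
If only the number $r$ has to be reported after each edit, our bounds are $\Ot(n^{2/5})$ and $n^{1/3-o(1)}$, and we do not know the right exponent. We also do not know whether the whole of Theorem~\ref{thm:lb} follows from OMv, or whether it holds over a constant alphabet; our reductions use polynomially many letters. Our data structures do not work in compressed space, and we have made no attempt to reduce their logarithmic factors.

\section{Preliminaries}

\para{Integers.}
We write $[i..j]$, $[i..j)$ and $(i..j]$ for intervals of integers, $[n]=[1..n]$, and $x_+=\max(x,0)$. The indicator of a condition is $\one[\cdot]$.

\para{Strings.}
The alphabet consists of $n^{O(1)}$ integers. The last letter of $S$ is a sentinel $\$$ that is smaller than the other letters, occurs once, and is never edited. Positions are taken modulo $n$, and the \emph{rotation} $S_i$ is the infinite string $S[i]S[i+1]\cdots$. We write $\occ(W)$ for the number of rotations with prefix $W$, and $\lcp$ for the length of the longest common prefix. The extra letters $\bot$ and $\top$ are smaller and larger than all others. Thus a rotation starts with $W$ if and only if it lies between $W\bot$ and $W\top$.

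\para{BWT.}
Sort the $n$ rotations into \emph{rows}. Row $x$ holds $S_{\SA[x]}$, and $\ISA$ is the inverse of $\SA$. Put $\BWT[x]=S[\SA[x]-1]$. For $x\ge2$ let $\LCP[x]$ be the $\lcp$ of rows $x-1$ and $x$, and let $\LCP[1]=0$. A \emph{boundary} is a row $x\ge2$ with $\BWT[x]\ne\BWT[x-1]$, and its \emph{depth} is $\LCP[x]$. So $\RC(x)$ is one plus the number of boundaries in $[2..x]$.

\begin{fact}[\cite{KMP09}]\label{fact:irr}
The depths of all boundaries sum to $O(n\log n)$.
\end{fact}

\para{LZ77 and substring complexity.}
In the following notions, substrings do not wrap around. We write $d_k$ for the number of distinct substrings of length $k\in[n]$, and $\LPF(i)$ for the length of the longest prefix of $S[i..n]$ that also starts before $i$. A factorization is \emph{LZ77-like} if each phrase is a single letter or has an earlier occurrence. Every part of a valid phrase is valid. Therefore the greedy factorization of any fragment has the fewest phrases. For the whole string it is the LZ77 factorization, with $z$ phrases.

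\begin{fact}[\cite{RRRS13,KP18,KNP23}]\label{fact:rel}
$z=O(\delta\log n)$ and $\delta=O(r)$.
\end{fact}

\subsection{Dynamic Strings}
Positions are represented by nodes of a balanced tree, so they keep their identity when other letters are inserted or deleted. We rebuild everything after $n/2$ edits. We may therefore treat $n$ as fixed up to a constant factor, and as sufficiently large.

\begin{lemma}\label{lem:tools}
A deterministic data structure supports edits of $S$ and the following operations in $\Ot(1)$ time each.
\begin{enumerate}
\item Return $S[i]$, $\SA[x]$ or $\ISA[i]$ \textup{\cite{KK22}}.
\item Create a \emph{stored string}, unaffected by later edits, from a letter, from a fragment of $S$, or by splitting or concatenating stored strings. Return the longest common prefix or suffix of two stored strings \textup{\cite{MSU97,KK22}}.
\item Return $\LPF(i)$, or the leftmost occurrence of a given fragment of $S$ \textup{\cite{BGK25}}.
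\end{enumerate}
\end{lemma}

Stored strings can thus be used as keys in search trees. Binary search gives the rows that start with a stored string $W$, and hence $\occ(W)$.

\begin{observation}\label{obs:run}
$\mathsf{ContainingRun}$ takes $\Ot(1)$ time.
\end{observation}
\begin{proof}
Let $f(x)=\ISA[\SA[x]-1]$. This map sends the rows with a given BWT letter, in order, onto an interval. So $\BWT[x..y]$ is constant if and only if $\BWT[x]=\BWT[y]$ and $f(y)-f(x)=y-x$. Binary search finds both ends of the run.
\end{proof}

$\mathsf{SelectRun}$ reduces to a binary search over $\RC$. From now on we only consider $\RC$.

\subsection{Stringology Tools}
Given a parameter $\tau$, we call a string \emph{periodic} if it has length at least $3\tau$ and a period of at most $\tau$. Its \emph{period} means its shortest period. The periodicity lemma~\cite{FW65} gives the following.

\begin{fact}\label{fact:per}
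Two periodic fragments that overlap in at least $2\tau$ positions have the same period, and their union is periodic.
\end{fact}

The next two lemmas are variants of known constructions, and we prove them in Appendix~\ref{app}. The first is a locally sparse synchronizing set~\cite{KK19,KK22}, chosen by a rule that does not depend on the text.

\begin{lemma}\label{lem:trig}
For every power of two $\tau\le n$ there are an integer $\mu>6\tau$ with $\mu=\Ot(\tau)$, and a set of strings of length $\mu$, called \emph{triggers}, such that in every text:
\begin{enumerate}
\item[(a)] at most three triggers start among any $\tau$ consecutive positions;
\item[(b)] a fragment of length at least $3\mu$ that contains no trigger is periodic;
\item[(c)] a non-periodic string of length $\mu$ whose last $\mu-1$ letters are periodic is a trigger;
\item[(d)] the triggers inside a fragment of length $m$ can be found in $\Ot(m)$ time.
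\end{enumerate}
\end{lemma}

The second gives a string attractor~\cite{KP18} derived from the signature encoding~\cite{MSU97,NIIBT16}.

\begin{lemma}\label{lem:attr}
For some integer $\kappa=\Ot(1)$, a set $\Gamma\subseteq[n]$ with the following properties can be maintained in a balanced search tree, deterministically and in $\Ot(1)$ time per edit.
\begin{enumerate}
\item[(i)] The leftmost occurrence of every nonempty substring contains a position of $\Gamma$.
\item[(ii)] A fragment that has an earlier occurrence contains at most $\kappa$ positions of $\Gamma$.
\end{enumerate}
\end{lemma}

\section{Deep Boundaries}\label{sec:deep}

Let $\ell(i)=\LCP[\ISA[i]]$, and for $i\in[1..n)$ let $\phi(i)=\SA[\ISA[i]-1]$. Call $i$ a \emph{head} if its row is a boundary. Position $1$ is a head, as it is preceded by $\$$. We use two standard properties. First, $\ell(i+1)\ge\ell(i)-1$. Second, if $i<n$ is not a head, then $\phi(i-1)=\phi(i)-1$ and $\ell(i-1)=\ell(i)+1$. Consequently the last head at or before $i<n$ is $i-t$, where $t$ is the length of the longest common suffix of $S[1..i)$ and $S[1..\phi(i))$. It can be found in $\Ot(1)$ time.

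\begin{lemma}\label{lem:deep}
For every $k\in[n]$ there are $\Ot(n/k)$ boundaries of depth at least $k$, and they can be listed in $\Ot(n/k)$ time.
\end{lemma}
\begin{proof}
The count follows from Fact~\ref{fact:irr}. Let $s=\lceil k/2\rceil$. For every positive multiple $p<n$ of $s$, visit the heads at or before $p$ from right to left. Stop on leaving $(p-s..p]$ or on meeting a head with $\ell<k/2$.

Let $i$ be a head with $\ell(i)\ge k$, and let $p$ be the first multiple of $s$ with $p\ge i$. Then $\ell\ge k/2$ on all of $[i..p]$. Hence $p<n$ and $i$ is visited. Apart from one visit for each $p$, every visit is to a different boundary of depth at least $k/2$.
\end{proof}

\subsection{Warm-up: Fast Updates}
The following lemma proves Theorem~\ref{thm:ub} for $\alpha\le1/3$.

\begin{lemma}\label{lem:warm}
For every $\tau\in[n]$, Problem~\ref{prb} can be solved with $\Ot(n)$ preprocessing time, $\Ot(\tau)$ update time and $\Ot(n/\tau)$ query time.
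\end{lemma}
\begin{proof}
Keep the $n$ pairs $(S[i..i+\tau),S[i-1])$ in a search tree, in lexicographic order. An edit changes $O(\tau)$ of them. The second components spell a string $B$, and we augment the tree to count the indices $x$ with $B[x]\ne B[x-1]$ in any interval.

A \emph{class} is a maximal interval of rows with the same first $\tau$ letters. On each class, $B$ is a permutation of $\BWT$. So the two agree except on classes that contain a boundary of depth at least $\tau$. On a query, we list these boundaries by Lemma~\ref{lem:deep} and find their classes. For such a class $[x..y]$, the boundaries in $(x..y]$ are the listed ones, and we inspect rows $x$ and $y+1$ directly. On the $\Ot(n/\tau)$ remaining intervals of rows, the counts in the tree are correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta} (upper bound)]
Equal substrings of length $k$ occupy consecutive rows, and no common prefix of two rows contains $\$$. Hence
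\[d_k=n-k+1-|\{i:\ell(i)\ge k\}|.\]
Use the tree of Lemma~\ref{lem:warm} with $\tau=\lceil\sqrt n\rceil$, and maintain a histogram of the $\lcp$ values of adjacent first components. These are the numbers $\min(\LCP[x],\tau)$, so we obtain $d_1,\dots,d_\tau$ in $O(\tau)$ time.

The heads cut $[1..n)$ into intervals on which $\ell$ decreases by one at each step. For $k>\tau$, only the $\Ot(\sqrt n)$ intervals whose head has $\ell\ge\tau$ matter. We list their heads by Lemma~\ref{lem:deep} and find their ends by binary search. An interval with values $a,a-1,\dots,b$ has $(a-k+1)_+-(b-k)_+$ values that are at least $k$. So $d_k$ is a piecewise linear function of $k>\tau$ with $\Ot(\sqrt n)$ pieces, which we compute by sorting the breakpoints. On each piece $d_k/k$ is monotone, so it is enough to test the endpoints.
\end{proof}

\section{Empty Rectangles}\label{sec:rect}

A \emph{point} is a pair $(u,v)$ of stored strings. A \emph{rectangle} is a triple $g=(A_g,x_g,y_g)$ of stored strings with $x_g\le y_g$. It contains $(u,v)$ if $A_g$ is a suffix of $u$ and $x_g\le v\le y_g$.

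A set of points is \emph{indexed} if it is kept in a dynamic range tree~\cite{WL85}, ordered by the reverse of $u$ and by $v$, with counters for repeated points. Updates take $\Ot(1)$ time. So does finding the predecessor or successor of a string among the second components of the points whose first component ends with a given $A$. A \emph{box} is a product of intervals.

The following lemma is what allows us to count changes without listing them. Heavy paths in tries are used for a related purpose in~\cite{BGK25}, and the treatment of monotone staircases is in the spirit of~\cite{OvL81}.

\begin{lemma}\label{lem:rect}
Given $N=n^{O(1)}$ rectangles and an indexed set $P_0$, one can in $\Ot(N)$ time give each rectangle a label with five coordinates, and build a structure for the following query.

The input is an indexed set $P$ and a list $\Delta$ that includes the symmetric difference of $P$ and $P_0$. The output, computed in $\Ot(1+|\Delta|)$ time, is a family of $\Ot(1+|\Delta|)$ disjoint boxes. A rectangle contains no point of $P$ if and only if its label lies in one of them.
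\end{lemma}
\begin{proof}
\emph{Bundles.} Build the compacted trie of the reversed strings $A_g$, with an explicit node for each, and decompose it into heavy paths. Assign $g$ to the path that holds $A_g$. On each path build an interval tree: choose a median $p$ of the endpoints $x_g,y_g$, put the rectangles with $x_g\le p\le y_g$ into a \emph{bundle} with \emph{pivot} $p$, and recurse on those entirely below $p$ and on those entirely above $p$.

For a point $(u,v)$, the trie nodes that represent suffixes of $u$ form a path from the root, which meets $O(\log N)$ heavy paths. In the interval tree of each of them, the search for $v$ visits $O(\log N)$ bundles. We say that the point \emph{touches} these bundles. They can be found in $\Ot(1)$ time by binary searches. A point that lies in a rectangle touches its bundle.

\emph{Labels.} Number the rectangles bundle by bundle, and by nondecreasing $|A_g|$ within a bundle. Let $\lo_g$ and $\hi_g$ be the smallest and largest second component of a point of $P_0$ in $g$. If there is no such point, put $\lo_g=+\infty$ and $\hi_g=-\infty$. The label of $g$ consists of its number and $x_g,y_g,\lo_g,\hi_g$.

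\emph{Query.} If no point of $\Delta$ touches the bundle of $g$, then $g$ avoids $P$ if and only if $\hi_g=-\infty$. These rectangles form $\Ot(1+|\Delta|)$ intervals of numbers, and we output one box for each.

Now consider a touched bundle with pivot $p$. Let $V$ consist of $p$ and the second components of the points of $\Delta$ that touch the bundle. Among the points $(u,v)\in P$ such that $u$ ends with $A_g$, let $\suc_g$ be the smallest $v\ge p$ and let $\pre_g$ be the largest $v\le p$, with $+\infty$ and $-\infty$ as defaults. Then
\[g\text{ avoids }P\iff \pre_g<x_g\ \text{ and }\ y_g<\suc_g.\]
Each $A_g$ in the bundle is a suffix of the next one. So $\suc_g$ is nondecreasing and $\pre_g$ is nonincreasing along the bundle. With $O(|V|)$ binary searches we cut the bundle into $O(|V|)$ intervals, on each of which the outcomes ($<$, $=$ or $>$) of comparing $\pre_g$ and $\suc_g$ with the elements of $V$ are constant.

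Fix such an interval. If $\suc_g\in V$, then $\suc_g$ is constant on it, and $y_g<\suc_g$ restricts one coordinate of the label. Otherwise, let $b\ge p$ be the largest element of $V$ below $\suc_g$, which is also constant on the interval. We claim that
\[y_g<\suc_g\iff \hi_g\le b.\]
A point in $g$ whose second component lies in $(b,\suc_g]$ is not in $\Delta$, so it belongs to $P$ if and only if it belongs to $P_0$. If $y_g\ge\suc_g$, the point that attains $\suc_g$ is of this kind, and so $\hi_g>b$. If $y_g<\suc_g$ and $\hi_g>b$, the point that attains $\hi_g$ is of this kind. It then belongs to $P$, which contradicts the minimality of $\suc_g$. This proves the claim.

Symmetrically, $\pre_g<x_g$ amounts to comparing $x_g$ or $\lo_g$ with a constant. So each interval yields one box. The boxes have disjoint ranges of numbers, and the sets $V$ have total size $\Ot(|\Delta|)$.
\end{proof}

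\section{Types of Rows}\label{sec:cells}

In this section and the next, $\alpha\in[1/3,1/2]$ and $\tau=\Theta(n^\alpha)$ is a power of two. Take $\mu$ from Lemma~\ref{lem:trig} and put $\lambda=3\mu$. Let $K=2\lambda\cdot2^J$, where $J\ge0$ is the least integer for which $K\ge n/\tau$. With $L=n/\tau^2$ we have
\begin{equation}\label{eq:par}
n/K\le\tau,\qquad K/\tau=\Ot(L),\qquad 2^J=O(L),\qquad L=O(\tau).
\end{equation}
Our goal is update time $\Ot(\tau)$ and query time $\Ot(L^2)$.

\para{Blocks.}
If $S[i..i+\lambda)$ contains a trigger, let $D(i)$ be its shortest prefix that ends with a trigger, and call $D(i)$ an \emph{ordinary block}. Otherwise let $D(i)=S[i..i+\lambda)$ and call it a \emph{periodic block}; it is periodic by Lemma~\ref{lem:trig}(b). If $S_j$ starts with $D(i)$, then $D(j)=D(i)$. So the blocks partition the rows into intervals.

Every block $D$ has a \emph{default letter} $h(D)$. For a periodic block with period $q$ it is $D[q]$, the letter that extends the period to the left. For an ordinary block it is any letter such that each other letter precedes at most $3/4$ of the occurrences of $D$. A position $i$ is \emph{exceptional} if $S[i-1]\ne h(D(i))$.

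\begin{lemma}\label{lem:sparse}
Among any $\tau$ consecutive positions, $\Ot(1)$ are exceptional.
\end{lemma}
\begin{proof}
Suppose that $i$ is exceptional and $D(i)$ is a periodic block. By Fact~\ref{fact:per}, the fragment of length $\mu$ starting at $i-1$ is not periodic. By Lemma~\ref{lem:trig}(c) it is a trigger. So there are at most three such $i$.

Group the other exceptional positions by the trigger occurrence that ends $D(i)$. There are $O(\lambda/\tau)$ groups. If $i<i'$ are in the same group, then $S[i'-1]D(i')$ is a suffix of $D(i)$, and hence $\occ(D(i))\le\frac34\occ(D(i'))$. So a group has $O(\log n)$ members.
\end{proof}

\para{Cells and gaps.}
An \emph{item} is a string $S[i..i+K)$ with $i$ exceptional. Each item properly extends exactly one block. A \emph{cell} is an item, or a block that no item extends. The rows that start with a cell form a nonempty interval, and these intervals are disjoint.

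If a block $D$ has items $X_1<\dots<X_k$ with $k\ge1$, its \emph{gaps} are the lexicographic intervals
\[(D\bot,X_1\bot),\quad(X_1\top,X_2\bot),\quad\dots,\quad(X_{k-1}\top,X_k\bot),\quad(X_k\top,D\top).\]
The first and the last are \emph{outer} gaps, and the others are \emph{inner} gaps. A gap is \emph{empty} if it contains no rotation. Every row lies in a cell or in a gap. A row in a gap of $D$ is not exceptional, so its BWT letter is $h(D)$.

\para{Joints.}
Every block contains a cell. So between two consecutive cells there is either one inner gap, or at most two outer gaps. The \emph{joint} of two consecutive cells is a record that consists of the two cells, the gaps between them with their default letters, the BWT letter $a$ of the last row $y$ of the first cell, and the BWT letter $b$ of the first row $x$ of the second cell. The row numbers are not part of the record. When any part of the record changes, we regard the joint as destroyed and a new one as created.

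The \emph{weight} of the joint is the number of boundaries in $(y..x]$. Suppose that it has two gaps, with default letters $h_1,h_2$, and let $e_1,e_2\in\{0,1\}$ indicate whether they are empty. Then the weight is the number of unequal adjacent letters in $a\,h_1^{1-e_1}h_2^{1-e_2}\,b$. It therefore equals
\begin{equation}\label{eq:w}
w_0+w_1e_1+w_2e_2+w_{12}e_1e_2
\end{equation}
for integer coefficients determined by the record. With fewer gaps, the corresponding terms are absent.

\begin{observation}\label{obs:inside}
For a boundary $x$, rows $x-1$ and $x$ lie in the same cell if and only if the depth of $x$ is at least $K$.
\end{observation}
\begin{proof}
The BWT is constant on a block without items, and the rows of an item share $K$ letters. Conversely, two rows that share $K$ letters lie in one block. If their BWT letters differ, one of them is exceptional, and both lie in its item.
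\end{proof}

\begin{lemma}\label{lem:maintain}
The sorted list of cells, the joints, and a sorted array of the boundaries of depth at least $K$ can be maintained in $\Ot(\tau)$ amortized time per edit. In particular, an edit creates and destroys $\Ot(\tau)$ joints, amortized.
\end{lemma}
\begin{proof}
We keep the trigger occurrences and the exceptional positions in search trees. For each block we keep its positions grouped by the preceding letter, with the groups ordered by size. For each item we count the exceptional positions that produce it. The array of boundaries is recomputed by Lemma~\ref{lem:deep}, in $\Ot(n/K)=\Ot(\tau)$ time.

An edit changes the pair $(S[i-1],D(i))$ for $O(\lambda)$ positions, and Lemma~\ref{lem:trig}(d) gives the new pairs. We \emph{move} these positions one at a time. An ordinary block starts with its most frequent preceding letter as default. When another letter exceeds $3/4$ of the block, it becomes the default and we \emph{revisit} all positions of the block. The first revisit of a block is paid for by the preprocessing and by the moves into it. Suppose that two consecutive revisits happen at sizes $s$ and $s'$. Between them, the old default lost at least $3s/4-s'/4$ positions and the new one gained at least $3s'/4-s/4$. This takes $\Omega(s')$ moves, which pay for the second revisit. So $O(\lambda)$ positions are revisited per edit, amortized.

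Call an old or new cell \emph{affected} in the following cases:
\begin{itemize}
\item it is the old or new block of a moved or revisited position;
\item it is the old or new item of a position that was revisited or is within distance $K+1$ of the edit;
\item it contains a boundary of depth at least $K$, before or after the edit.
\end{itemize}
By Lemma~\ref{lem:sparse} and~\eqref{eq:par}, there are $\Ot(\lambda+K/\tau+n/K)=\Ot(\tau)$ affected cells, amortized, and we can list them. Any other cell is a cell both before and after the edit, and the default letter of its block is unchanged. The BWT is constant on it at both times, with the same letter. Indeed, for a block this is the default letter, and for an item it is the letter before an exceptional position far from the edit. It therefore suffices to recompute the joints next to affected cells, in $\Ot(1)$ time each.
\end{proof}

\section{The Main Algorithm}\label{sec:alg}

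It remains to sum the expressions~\eqref{eq:w} without knowing the individual bits.

\subsection{From Gaps to Rectangles}
A position $a$ is an \emph{anchor} if a trigger starts at $a$, or if all of the following hold:
\begin{enumerate}
\item[(A1)] $S[a..a+3\tau)$ is periodic, say with period $q$;
\item[(A2)] $S[a..a+q)$ is the smallest of its cyclic shifts;
\item[(A3)] $q$ is not a period of $S[a-2q..a+3\tau+2q)$.
\end{enumerate}
The point of an anchor $a$ is $(S[a-2K..a),\,S[a..a+2K))$. Let $P$ be the set of these points.

Among any $\tau$ consecutive positions, $O(1)$ are anchors. Indeed, by Fact~\ref{fact:per}, those that satisfy (A1) and (A2) lie in one periodic fragment and are at least $q$ apart. Only the first two and the last two of them can satisfy (A3).

Whether $a$ is an anchor depends only on $S[a-\lambda..a+\lambda]$. After an edit we compute the maximal periodic fragments within distance $O(\lambda)$ of it, in $\Ot(\lambda)$ time~\cite{ML84}. By Fact~\ref{fact:per} there are $O(\lambda/\tau)$ of them, and for each we find the smallest cyclic shift of its period in $\Ot(\tau)$ time. This updates the anchors. It also lets us store, at every position that satisfies (A1), the period and the offset of its smallest cyclic shift. An edit changes $O(K/\tau)$ points, so we can keep $P$ indexed in $\Ot(\tau)$ time per edit.

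\begin{lemma}\label{lem:gap}
Let $(\xi,\eta)$ be a gap of a block $D$ with default letter $h$. In $\Ot(1)$ time one can compute a rectangle $(A,x,y)$, with $Ax=h\xi$ and $Ay=h\eta$, that has the following properties for as long as the gap exists with this default letter.
\begin{enumerate}
\item It contains the point of an anchor $a$ if and only if $h\xi<S_{a-|A|}<h\eta$.
\item It avoids $P$ if and only if the gap is empty.
\end{enumerate}
For an outer gap, $|A|\le\lambda+1$.
\end{lemma}
\begin{proof}
Let $I=(h\xi,h\eta)$, and call $i$ a \emph{witness} if $S_i\in I$. All rotations in the gap are preceded by $h$, so the gap is nonempty if and only if a witness exists.

Let $W=hW'$ be the longest common prefix of $h\xi$ and $h\eta$. Then $W'$ starts with $D$, it is a prefix of an item, and it equals $D$ for an outer gap. Every string in $I$ starts with $W$. We take $A$ to be a prefix of $W$, which determines $x$ and $y$. Property 1 holds for any such choice, since $A,x,y$ have length at most $2K$, and $x,y$ end with $\bot$ or $\top$. For property 2, we must choose $|A|$ so that, whenever witnesses exist, $i+|A|$ is an anchor for at least one witness $i$.

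If $W'$ contains a trigger, let $A$ end just before that trigger. Then every witness works.

Otherwise $D$ is a periodic block, and $W'$ is periodic by Lemma~\ref{lem:trig}(b). By Fact~\ref{fact:per} and the choice of $h$, the string $W$ is periodic too. Let $q$ be its period and let $\Pi$ be its infinite extension with period $q$. Call an offset $o\in[0..|W|-3\tau]$ \emph{aligned} if $W[o+1..o+q]$ is the smallest of its cyclic shifts. The aligned offsets form a progression with difference $q$. For a witness $i$ and an aligned $o$, the position $i+o$ satisfies (A1) and (A2). Put $m(i)=\lcp(S_i,\Pi)$, which is finite because of the sentinel. Note that of two strings on the same side of $\Pi$, the one that agrees with $\Pi$ for longer is closer to it.

\emph{Case 1: $\Pi\in I$.} Let $|A|$ be the smallest aligned offset, so that $|A|<q$. Take a witness $i$ with the largest $m(i)$. Suppose that $S[i-q..i)=S[i..i+q)$. Then $S_{i-q}$ is on the same side of $\Pi$ as $S_i$, and $m(i-q)=m(i)+q$. So it lies between $S_i$ and $\Pi$ and is a witness, contrary to the choice of $i$. Hence $q$ is not a period of $S[i-q..i+q)$, and $i+|A|$ satisfies (A3).

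\emph{Case 2: $\Pi\notin I$.} By symmetry, assume that $h\eta<\Pi$. Then $\lcp(h\xi,\Pi)=|W|$. Let $|A|$ be the largest aligned offset, so that $|A|>|W|-3\tau-q$. Take a witness $i$ with the smallest $m(i)$. Suppose that $m(i)>|W|+q$. Then $S_{i+q}<\Pi$ and $m(i+q)=m(i)-q>|W|$. So $h\xi<S_{i+q}<S_i$, contrary to the choice of $i$. Hence the period breaks at position $i+m(i)$, where
\[|A|+3\tau\le|W|\le m(i)\le|W|+q<|A|+3\tau+2q,\]
and $i+|A|$ satisfies (A3).

The choice of $A$ depends only on $\xi$, $\eta$ and $h$. Since $W'$ occurs in $S$, we can read a trigger in it, or its period and aligned offsets, from the data stored at one occurrence. The two cases are told apart by comparing $h\xi$ and $h\eta$ with a prefix of $\Pi$ of length $2K$, built by repeated doubling.
\end{proof}

\subsection{Levels}
For $j\in[0..J]$ put $K_j=K/2^j\ge2\lambda$. Consider an outer gap with default letter $h$, next to the item $X$. It is \emph{$j$-stable} if $\occ(hX[1..K_j])=0$. A joint is $j$-stable if all its outer gaps are. In particular, a joint with an inner gap is always $j$-stable. Stability can be tested in $\Ot(1)$ time.

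\begin{lemma}\label{lem:unstable}
At any time, $\Ot(2^j\tau)$ joints are not $j$-stable.
\end{lemma}
\begin{proof}
If an outer gap is not $j$-stable, then $X[1..K_j]$ occurs after $h$. It also occurs after another letter, because $X$ is an item. So the block contains a boundary of depth at least $K_j$. By Lemma~\ref{lem:deep} there are $\Ot(n/K_j)=\Ot(2^j\tau)$ such blocks, and each has two outer gaps.
\end{proof}

\para{The data structure.}
The coefficients $w_0$ are kept in a search tree with partial sums, ordered by first cell. The joints that have at least one gap are distributed among levels $0,\dots,J$. We follow the logarithmic method~\cite{BS80}, except that a joint may enter a level only if it is stable enough.

After the $t$th edit, where $t=0$ is the preprocessing, let $j^*$ be the largest $j\le J$ such that $2^j$ divides $t$. We collect the new joints that have a gap, and the surviving joints of levels $0,\dots,j^*$. Each goes to the highest level $j\in[1..j^*]$ for which it is now $j$-stable, or to level $0$ if there is none. Then we \emph{rebuild} levels $0,\dots,j^*$.

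To rebuild a level, apply Lemma~\ref{lem:rect} to the rectangles of its gaps, with the current $P$ as $P_0$. Represent each joint by its first cell and the labels of its gaps. This is a tuple of at most eleven coordinates. We store the tuples in range trees that return the sum of $w_1$, $w_2$ or $w_{12}$ over a box in $\Ot(1)$ time. There are separate trees for joints with an inner gap, with one outer gap, and with two outer gaps. When a joint is destroyed, its coefficients are set to zero.

Level $j$ also keeps a log of all changes to $P$ since its last rebuild, and a delayed indexed copy $P_j$ of $P$, defined as follows. At a rebuild all anchors are \emph{clean} for level $j$. Just before and just after each edit, the anchors within distance $2K_j+1$ of the edit are marked \emph{dirty}. This includes every anchor that appears or disappears. In $P_j$, a clean anchor has the point it had at the rebuild, and a dirty anchor that still exists has its current point. In other words, a change to the point of a clean anchor is postponed until the anchor becomes dirty or the level is rebuilt. We keep a list of the dirty anchors, with the points they had at the rebuild.

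\begin{lemma}\label{lem:update}
The levels can be maintained in $\Ot(\tau)$ amortized time per edit.
\end{lemma}
\begin{proof}
The logs, the marks and the sets $P_j$ cost $\Ot(K/\tau)=\Ot(\tau)$ per edit. A rebuild costs $\Ot(1)$ per collected joint, and each value $j^*$ occurs at most once in $2^{j^*}$ edits.

Let $j^*=J$. A joint with a gap is next to an item. By Lemma~\ref{lem:sparse}, we therefore collect $\Ot(n/\tau)=\Ot(K)=\Ot(2^J\tau)$ joints.

Let $j^*<J$, and put $t'=t-2^{j^*}$. Level $j^*+1$ was rebuilt at time $t'$, and no level above $j^*$ has been rebuilt since. So a collected joint was either created after time $t'$, or was placed in a level at most $j^*$ at time $t'$. In the second case it was not $(j^*+1)$-stable at time $t'$, and Lemma~\ref{lem:unstable} bounds the number of such joints by $\Ot(2^{j^*}\tau)$. In the first case we charge the creation of the joint. Each creation is charged at most once for each value of $j^*$, and Lemma~\ref{lem:maintain} bounds the number of creations.
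\end{proof}

\begin{lemma}\label{lem:query}
Given a cell $C$, the total weight of the joints whose first cell is smaller than $C$ can be computed in $\Ot(L^2)$ time.
\end{lemma}
\begin{proof}
The sum of the terms $w_0$ is read from the search tree. We treat each level $j$ separately, and restrict all range sums to first cells smaller than $C$. Fewer than $2^j$ edits have happened since the level was rebuilt.

\emph{Inner gaps.} Query Lemma~\ref{lem:rect} with the set $P$ and with the log as $\Delta$. By~\eqref{eq:par}, $|\Delta|=O(2^jK/\tau)=\Ot(L^2)$. By Lemma~\ref{lem:gap}, the boxes describe exactly the empty gaps of the surviving joints. One range sum per box gives $\sum w_1e_1$.

\emph{Outer gaps.} We claim that the rectangle of an outer gap in level $j$ avoids $P$ if and only if it avoids $P_j$. For $j=0$ the two sets are equal. For $j\ge1$ the gap was $j$-stable at the rebuild. It suffices to show that the old and the current point of a clean anchor $a$ are both inside or both outside the rectangle $(A,x,y)$.

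Let $Y$ be the fragment of length $K_j+1$ that starts at $a-|A|$. Since $|A|\le\lambda+1$ and $a$ is clean, $Y$ is the same now as at the rebuild. By property 1 of Lemma~\ref{lem:gap}, membership is decided by comparing $S_{a-|A|}$ with two strings. One is $hD\bot$ or $hD\top$, which has length at most $|Y|$. The other starts with $hX[1..K_j]$. This prefix differs from $Y$, because $Y$ occurred in the text at the rebuild and the prefix did not. So $Y$ decides both comparisons, which proves the claim.

Now query Lemma~\ref{lem:rect} with the set $P_j$, and let $\Delta$ consist of the old and current points of the dirty anchors. Here $|\Delta|=O(2^jK_j/\tau)=O(K/\tau)=\Ot(L)$, so we get $\Ot(L)$ disjoint boxes. The sums $\sum w_1e_1$ and $\sum w_2e_2$ take $O(1)$ range sums per box. The sum $\sum w_{12}e_1e_2$ takes one range sum per ordered pair of boxes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
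By Lemma~\ref{lem:warm} we may assume that $\alpha\ge1/3$. All components can be built in $\Ot(n)$ time. Lemmas~\ref{lem:maintain} and~\ref{lem:update} give the update time.

Consider a query $\RC(x)$. The block of row $1$ starts with $\$$, so it is ordinary, occurs once, and is a cell. Hence there is a last cell $C$ whose first row is at most $x$, and we find it by binary search. Let $y$ be its last row. By Observation~\ref{obs:inside}, the boundaries in $[2..x]$ fall into three disjoint kinds. Those of depth at least $K$ are counted in the sorted array. Those that belong to joints before $C$ are counted by Lemma~\ref{lem:query}. The rest lie in $(y..x]$. These rows belong to at most two gaps, so they include at most two boundaries, which Observation~\ref{obs:run} finds. The total time is $\Ot(L^2)=\Ot(n^{2-4\alpha})$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In the $\mathrm{OuMv}_c$ problem, a set $M\subseteq[N]^c$ is given for preprocessing. Each query consists of sets $U_1,\dots,U_c\subseteq[N]$, and asks whether $U_1\times\dots\times U_c$ meets $M$. It must be answered before the next query arrives.

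\begin{hypothesis}[$\mathrm{OuMv}_c$~\cite{JX22}]
For no $\gamma,\eps>0$ can $N^\gamma$ queries be answered in total time $O(N^{\gamma+c-\eps})$ after polynomial preprocessing.
\end{hypothesis}

The hypothesis for $c=3$ implies the one for $c=2$, since a three-dimensional instance can be solved slice by slice.

\subsection{The Run-Length BWT}

\begin{lemma}\label{lem:enc}
Let $(u_1,v_1),\dots,(u_m,v_m)$ be a list of pairs, each consisting of a left and a right Boolean variable. Suppose that every variable appears in at most $\Delta$ pairs. In polynomial time one can construct a string of length $O(m\Delta)$, in which a variable is set by one substitution, and rows $x_0<\dots<x_m$, such that under every assignment
\[\RC(x_t)-\RC(x_{t-1})=6-u_t-v_t-u_tv_t\qquad\text{for all }t\in[m].\]
Moreover, $\RC(x_0)$ and $r-\RC(x_m)$ do not depend on the assignment.
\end{lemma}
\begin{proof}
Pair number $t$ has two letters $\mathtt L_t$ and $\mathtt R_t$. Let $w$ be a variable that appears in the pairs $t_1,\dots,t_d$, where $d\ge1$. Put $a_s=\mathtt L_{t_s}$ if $w$ is a left variable, and $a_s=\mathtt R_{t_s}$ otherwise. Give $w$ a private letter $a_0$ and private \emph{terminators} $b_0,\dots,b_{d+2}$. The terminators are increasing if $w$ is a left variable, and decreasing otherwise. With one more letter $\star$, shared by all variables, the pieces of $w$ are
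\[a_0a_1\cdots a_d\,b_0,\qquad \star\,a_s\cdots a_d\,b_{s+1}\ \ (s\in[d]),\qquad
a_0a_1\cdots a_d\,b,\]
where $b=b_1$ if $w=1$, and $b=b_{d+2}$ if $w=0$. The string is the concatenation of all pieces, followed by $\$$. Its length is $O(m\Delta)$. The alphabet starts with $\$$, $\star$ and the letters $a_0$. It continues with $\mathtt L_1<\mathtt R_1<\dots<\mathtt L_m<\mathtt R_m$, and ends with the terminators, grouped by variable.

Let $x_0$ be the number of rows that start with a letter smaller than $\mathtt L_1$, and let $x_t$ be the last row that starts with $\mathtt R_t$. Each of the first $x_0$ rows is preceded by a terminator or by $\$$. These letters occur once, so each such row is a run of its own. The $d+2$ rows that start with a terminator of $w$ are all preceded by $a_d$. So the BWT after row $x_m$ does not depend on the assignment.

There are $s+2$ rows that start with $a_s$. Each reads $a_s\cdots a_d$ and then a terminator, so they are sorted by terminator. The one with terminator $b_{s+1}$ is preceded by $\star$, and the others by $p=a_{s-1}$. For a left variable, the BWT on these rows is therefore $p^{s+1}\star$ if $w=1$, and $p^s{\star}p$ if $w=0$. For a right variable it is the reverse.

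Now look at the rows that start with $\mathtt L_t$ or $\mathtt R_t$. Let $p$ and $q$ be the corresponding letters of $u_t$ and $v_t$. Writing each run as one letter, the BWT on these rows is
\[p{\star}q,\qquad p{\star}q{\star}q,\qquad p{\star}p{\star}q,\qquad p{\star}pq{\star}q\]
for $(u_t,v_t)=(1,1),(1,0),(0,1),(0,0)$, respectively. This is $6-u_t-v_t-u_tv_t$ runs. The segment always starts with $p$, a letter of a left variable, and ends with $q$, a letter of a right variable. So consecutive segments do not merge, and $\BWT[x_m]$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that the data structure exists. In each case below we cut $[N]^c$ into parts, and encode the elements of $M$ in each part by Lemma~\ref{lem:enc}, in a string of length $O(N)$. We show that the time per query for one part is smaller than the volume of a full part by a factor $N^{\Omega(1)}$. The total time per query is then $N^{c-\Omega(1)}$, which contradicts $\mathrm{OuMv}_c$. We ignore rounding.

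\emph{Case 1: $\alpha<1/3$.} Take $c=2$, and choose $\theta\in(\alpha,1/3)$ with $\beta<1-\theta$. Put $a=N^\theta$ and $s=N^{1-3\theta}$. A part consists of $s$ tiles of size $a\times a$. Each tile has its own $a$ left and $a$ right variables, and each element of $M$ in the tile gives a pair. The string has length $O(sa^3)=O(N)$. On a query we set the variables according to $U_1$ and $U_2$, and ask for $r$. The linear terms of Lemma~\ref{lem:enc} are computed from the degrees of the variables in $O(sa)$ time. This leaves $\sum_tu_tv_t$, the number of elements of $M\cap(U_1\times U_2)$ in the part. The time is $O(saN^\alpha+N^\beta)$, and the volume is $sa^2=N^{1-\theta}$.

\emph{Case 2: $\alpha\ge1/3$.} Take $c=3$, and choose $\theta\in(\alpha,1/2)$ with $\beta<2-4\theta$. Put $a=N^{1-2\theta}$ and $b=N^{3\theta-1}$. A part is a box of size $a\times a\times b$, with $a$ left and $a$ right variables. Each $(i,j,l)\in M$ in the box gives the pair of variables $(i,j)$, and we sort the pairs by $l$. Then $m\le a^2b$ and $\Delta\le ab$, so the string has length $O(a^3b^2)=O(N)$. On a query we set the variables and ask for $\RC$ at the $b+1$ rows that separate the values of $l$. We remove the linear terms in $O(ab)$ time. For every $l$, this gives the number of elements $(i,j,l)$ in the part with $i\in U_1$ and $j\in U_2$. The time is $O(aN^\alpha+bN^\beta+ab)$. The volume is $a^2b$, where $ab=N^\theta$ and $a^2=N^{2-4\theta}$.

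\emph{OMv suffices if $\beta<1-2\alpha$.} Take $c=2$, and choose $\theta\in(\alpha,1/2)$ with $\beta<1-2\theta$. Put $a=N^{1-2\theta}$ and $b=N^\theta$. A part is a tile of size $a\times b$. Each $(i,l)\in M$ in it pairs the left variable $i$ with a new right variable, fixed to $1$. We sort the pairs by $l$. The string has length $O(ab^2)=O(N)$, and each pair contributes $5-2u_t$ runs. So $a$ substitutions and $b+1$ queries count, for every $l$, the elements $(i,l)$ with $i\in U_1$. The time is $O(aN^\alpha+bN^\beta)$, and the volume is $ab$.
\end{proof}

\subsection{The Substring Complexity}

We build a string for which $d_k$ is proportional to $k$, except for small excesses controlled by the variables.

\begin{lemma}\label{lem:denc}
Fix an integer $c\ge2$. Let $E_1,\dots,E_m$ be subsets of a set of $V$ Boolean variables, and put $k_e=cm+e$. In polynomial time one can construct a number $C$ and a string of length $O(Vm^2)$, in which a variable is set by two substitutions, such that
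\[\delta=C+\max_{e\in[m]}\frac1{k_e}\sum_{w\in E_e}w.\]
\end{lemma}
\begin{proof}
For every $k\in[n]$ we have $d_k=1-k+|\{i:\LPF(i)<k\}|$. We say that a part of the string \emph{contributes} its number of positions with $\LPF(i)<k$. Let $H=(c+1)m+1$. Each $\#$ below is a new letter. Each bound stated with ``at most'' holds for all $k$, and is an equality for $k\in[m..H]$.

The string starts with $0^H\#$, which contributes at most $k+1$. It ends with $\$$, which contributes $1$. In between are gadgets of two kinds.

For $0\le\ell<H$ and a new letter $a$, let
\[F(\ell)=0^Ha0^H\#\ 0^Ha0^\ell a0^H\#.\]
The $\LPF$ values on the first half run from $H$ down to $0$, twice. On the second half they run from $H+\ell+1$ down to $\ell+1$, and then from $H+\ell+1$ down to $0$. So $F(\ell)$ contributes at most $3k+(k-\ell-1)_+$.

For $\Lambda=\{\ell_1<\dots<\ell_d\}\subseteq[m..H)$ with $1\le d\le m$, take a string $X$ of $2H$ distinct new letters, and let
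\[G(\Lambda)=X\#\ X[1..1+\ell_1)\#\ \cdots\ X[d..d+\ell_d)\#.\]
It contributes $2H+1+\sum_{\ell\in\Lambda}\min(k,\ell+1)$. To \emph{break} the gadget, replace $X[d]$ in its first piece by a new letter. This makes all windows through that position unique. So $d_k$ grows by the number of such windows of length $k$ whose old content also occurs elsewhere. Such a window has the form $X[t..t+k)$ with $t\le d$, and it occurs in a later piece if and only if $k\le\ell_t$. Thus breaking adds at most $\sum_{\ell\in\Lambda}\one[k\le\ell]$.

For each variable $w$ that appears in some set, let $\Lambda_w=\{k_e:w\in E_e\}$. We include $G(\Lambda_w)$, broken if $w=1$, and $G(\{\ell-1:\ell\in\Lambda_w\})$, broken if $w=0$. We also include $F(\ell)$ and $F(\ell-2)$ for every $\ell\in\Lambda_w$. Each $\ell\in\Lambda_w$ then accounts for
\begin{multline*}
\min(k,\ell+1)+\min(k,\ell)+\one[k\le\ell-1]+w\,\one[k=\ell]\\
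+6k+(k-\ell-1)_++(k-\ell+1)_+\ =\ 8k+1+w\,\one[k=\ell].
\end{multline*}
Let $f(k_e)=\sum_{w\in E_e}w$, and let $f=0$ elsewhere. So far $d_k$ is at most $C_0k+C_1+f(k)$, for fixed integers $C_0$ and $0\le C_1=O(Vm)$. Finally, we add $C_1$ gadgets $F(0)$, each of which contributes at most $4k-1$. With $C=C_0+4C_1$ we get $d_k\le Ck+f(k)$ for all $k$, with equality at every $k_e$. The length of the string is $O(VmH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta} (lower bound)]
Given a nonempty $M\subseteq[N]^c$, use $V=cN$ variables for membership in $U_1,\dots,U_c$. Each of the $m\le N^c$ elements of $M$ gives a set of $c$ variables. Apply Lemma~\ref{lem:denc}. If the answer to a query is yes, then $\delta-C\ge\frac{c}{(c+1)m}$. Otherwise $\delta-C\le\frac{c-1}{cm}$, which is smaller. The string has length $O(N^{2c+1})$, and a query takes $O(N)$ substitutions. With update time $O(n^{1/2-\eps})$, a query costs $O(N^{c+3/2-(2c+1)\eps})$. This contradicts $\mathrm{OuMv}_c$ for $c>1/\eps$.
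\end{proof}

\section{Approximation in Polylogarithmic Time}\label{sec:apx}

We now prove Theorem~\ref{thm:apx}. An edit only updates the deterministic structures of Lemmas~\ref{lem:tools} and~\ref{lem:attr}. All random choices are made at query time and are discarded at the next edit, so the edits may be chosen adaptively. Each LZ77 phrase contains at most $\kappa$ positions of $\Gamma$. With Fact~\ref{fact:rel}, this gives
\begin{equation}\label{eq:gamma}
|\Gamma|\le\kappa z=\Ot(\delta)=\Ot(r).
\end{equation}

\subsection{LZ77}

\para{Chunks.}
As in the static approximation of Fischer et al.~\cite{FGGK15}, we cut the text into chunks and factorize each of them greedily. In a greedy factorization of a fragment, every phrase but the last forms a leftmost occurrence together with the next letter. So if the fragment contains $s$ positions of $\Gamma$, it has at most $2s+1$ phrases, and $\LPF$ queries compute them in $\Ot(s+1)$ time.

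Let $g=\lceil4\kappa/\eps\rceil$. If $|\Gamma|<2g$, we compute the LZ77 factorization itself. Otherwise, start a chunk at every $g$th element of $\Gamma$, beginning with $1\in\Gamma$, and merge an incomplete last chunk into the previous one. The chunks are not stored; their endpoints are found by selection in $\Gamma$. Let $z_t$ be the number of greedy phrases of chunk $t$. The chunk has between $g$ and $2g$ positions of $\Gamma$, so
\[4/\eps\le g/\kappa\le z_t\le4g+1.\]
Put $Z=\sum_tz_t$. Cutting the LZ77 phrases at the chunk borders adds at most one phrase per chunk, and greedy factorizations are optimal. Hence $Z\le z+\eps Z/4$, and so $z\le Z\le(1+\eps/3)z$.

\para{Estimates.}
Consider an implicit balanced binary tree over the chunks. For a node $v$, let $h_v$ be its height, let $n_v$ be the total length of its chunks, and let $Z_v\le n_v$ be the sum of their values $z_t$. Choose $\eta=\Theta(\eps/\log n)$ so that $(1+\eta)^{h_{\mathrm{root}}+1}\le1+\eps/3$.

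The values $z_t$ are within a factor $5\kappa$ of each other. By the Chernoff bound, $O(\kappa\eta^{-2}\log n)$ random chunks below $v$ give an estimate with $Z_v\le\hat Z_v\le(1+\eta)Z_v$. With high probability this holds for all nodes at once. One estimate takes $\Ot(\eps^{-3})$ time. We compute it when it is first needed, and cache it until the next edit.

\para{A factorization with known phrase counts.}
Selecting the $k$th phrase requires exact counts. We obtain them by prescribing the counts and then splitting phrases to match. Let
\[N_v=\min\bigl(n_v,\lfloor(1+\eta)^{h_v}\hat Z_v\rfloor\bigr).\]
Then $Z_v\le N_v\le n_v$. If $v$ has children $a$ and $b$, the integer $N_a+N_b$ is at most $n_v$ and at most $(1+\eta)^{h_v}Z_v$. Hence $N_a+N_b\le N_v$.

Give the root the budget $B_{\mathrm{root}}=N_{\mathrm{root}}$, and divide budgets by
\[B_a=\max(N_a,B_v-n_b),\qquad B_b=B_v-B_a=\min(B_v-N_a,n_b).\]
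By induction, $N_v\le B_v\le n_v$ at every node. At the leaf $v$ of chunk $t$, take the greedy factorization and add $B_v-z_t$ cuts at the leftmost places that are not yet cut. This defines an LZ77-like factorization $F$ with exactly $B_v$ phrases below each node $v$. Its size is $B_{\mathrm{root}}\le(1+\eps/3)^2z\le(1+\eps)z$.

A query follows one path from the root, guided by the budgets or by the lengths. It needs $O(\log n)$ estimates, and finishes with a scan of the greedy phrases of one chunk. An earlier occurrence of the reported phrase is given by Lemma~\ref{lem:tools}. This proves the claims of Theorem~\ref{thm:apx} about $z$ and $F$.

\subsection{The Substring Complexity}
Fix $k$. Choose $\gamma\in\Gamma$ and $i\in(\gamma-k..\gamma]$ uniformly. Declare success if $[i..i+k)\subseteq[n]$, $\LPF(i)<k$, and $\gamma$ is the first element of $\Gamma$ in $[i..i+k)$. By Lemma~\ref{lem:attr}(i), the success probability is exactly $d_k/(k|\Gamma|)$. By~\eqref{eq:gamma} and Hoeffding's inequality, $\Ot(\eps^{-2})$ trials estimate $d_k/k$ with additive error $\eps\delta$.

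Do this for $O(\eps^{-1}\log n)$ values $k\in[n]$, chosen so that every $k^*\in[n]$ has one in $[k^*,(1+\eps)k^*]$, and return the largest estimate. Every substring except a suffix of $S$ extends to the right, so $d_{k+1}\ge d_k-1$. If $k^*$ attains $\delta\ge1$, the corresponding $k$ therefore has
\[d_k/k\ge(\delta-\eps)/(1+\eps)\ge(1-2\eps)\delta.\]
Scaling $\eps$ by a constant proves the claim about $\delta$.

\subsection{The Number of Runs}
We turn the light-side charging argument behind the bounds of~\cite{KMP09,KK20} into a sampler. The \emph{canonical} occurrence of a cyclic fragment is its only occurrence if it contains $\$$, and its leftmost occurrence otherwise. Since $n\in\Gamma$, the canonical occurrence always contains a position of $\Gamma$.

\para{Encoding.}
Let $x$ be a boundary of depth $\ell$, and let $m$ be the power of two with $m\le\ell+1<2m$. For each $k\in[0..m)$ we define a \emph{code} of $(x,k)$.

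Rows $x-1$ and $x$ have a common prefix $W$ of length $k$, and different BWT letters. Choose the row whose letter $a$ gives the smaller value $\occ(aW)$, taking row $x$ in case of a tie. Then $\occ(aW)\le\occ(W)/2$. Let $U$ be the letter $a$ followed by the first $2m$ letters of the chosen row. Let $S[i..i+2m]$ be the canonical occurrence of $U$, and let $\gamma$ be the first position of $\Gamma$ in it. Put $p=i+k$, so that $S[i..p]=aW$. The code consists of
\[m,\qquad\gamma,\qquad p-\gamma\in[-2m..m),\qquad j=\lfloor\log_2\occ(W)\rfloor,\]
and one bit that tells which row was chosen.

\para{Decoding.}
The code gives $p$. Since $\occ(aW)<2^j\le\occ(W)$, the position $i$ is the largest one in $(p-m..p]$ with $\occ(S[i..p])<2^j$. Binary search finds it, and so we know $k$ and $U$. As $2m>\ell$, only the chosen one of the two rows starts with $U[2..2m+1]$. So $x$ is the first row with this prefix, or the row after the last one, according to the bit.

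Thus distinct pairs $(x,k)$ have distinct codes. We can test whether a given tuple is a code in $\Ot(1)$ time, by decoding it and encoding the result.

\para{Sampling.}
Let $b=\lfloor\log_2n\rfloor+1$. There are $b$ possible values for each of $m$ and $j$. Choose $m$ uniformly, and then the other components uniformly. A boundary with parameter $m$ has $m$ codes, and each is drawn with probability $1/(6mb^2|\Gamma|)$. So the tuple is a code with probability exactly
\[\frac{r-1}{6b^2|\Gamma|}.\]
By~\eqref{eq:gamma} and $r\ge2$, the inverse of this probability is $\Ot(1)$. Hence $\Ot(\eps^{-2})$ trials estimate $r$ within a factor $1+\eps$. This completes the proof of Theorem~\ref{thm:apx}.\qed

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:trig}]
Consider a two-sided infinite text. The \emph{context} of position $i$ is $S[i..i+3\tau)$. Initially, a position is \emph{live} if its context is not periodic. Two live positions at distance at most $\tau$ have different contexts, since otherwise their distance would be a period.

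We run stages $k=0,\dots,\log_2\tau-1$. Before stage $k$, live positions are at least $2^k$ apart. Link those at distance less than $2^{k+1}$. The links form paths, which are properly colored by the contexts. Deterministic coin tossing~\cite{CV86} selects a maximal independent set of these paths in $O(\log^*n)$ rounds of communication between neighbors. Only the selected positions stay live.

At the end, live positions are at least $\tau$ apart, and every initially live position is within distance $2\tau$ of a live one. The distances covered in the stages form a geometric series. So whether $i$ is finally live is a fixed function of $S[i-\rho..i+\rho]$, for some $\rho=O(\tau\log^*n)$ with $\rho\ge3\tau$. Put $\mu=2\rho+1$. A string of length $\mu$ is a trigger in three cases: its center is finally live; it is not periodic but its first $\mu-1$ letters are; or it is not periodic but its last $\mu-1$ letters are. This gives (c).

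For (a), we show that two triggers of the same kind start at least $\tau$ apart. For the first kind this was noted above. For the other kinds, the two periodic fragments of length $\mu-1$ would otherwise have a periodic union, by Fact~\ref{fact:per}. That union contains one of the two triggers, which is not periodic.

For (b), take a fragment of length at least $3\mu$ without triggers. No position at distance at least $\rho+2\tau$ from both of its ends was initially live. There are at least $\mu$ such positions. By Fact~\ref{fact:per}, their contexts form one periodic fragment of length at least $\mu$. Extend it letter by letter in both directions. At each step the outermost $\mu$ letters are periodic, because they do not form a trigger. By Fact~\ref{fact:per}, the extension is periodic too.

For (d), run the stages on the fragment. The periodic windows are read from its maximal repetitions, which take $\Ot(m)$ time to compute~\cite{ML84}. The first round of coin tossing needs the first bit at which two contexts differ, which is one $\lcp$ query. The later rounds use colors of $O(\log n)$ bits.
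\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attr}]
The signature encoding~\cite{MSU97,NIIBT16} consists of sequences $T_0=S,T_1,\dots,T_h$, with $h=O(\log n)$ and $|T_h|=1$. One obtains $T_{l+1}$ by cutting $T_l$ into pieces and naming them, so that two pieces have the same name if and only if they are equal. For even $l$, the pieces are the maximal runs of equal symbols. For odd $l$, they have length two to four, and each cut is determined by the $c=O(\log^*n)$ symbols on either side of it. An edit replaces $\Ot(1)$ symbols of these sequences, and the replacements can be found deterministically in $\Ot(1)$ time.

We view the symbols as the nodes of a tree. Each $T_l$ is stored in a balanced tree with the lengths of the expansions. For every level and name, we keep the nodes with that name in text order, and \emph{mark} the leftmost one. For each marked node, $\Gamma$ contains its first position and the first positions of its first four children, where they exist. An edit changes $\Ot(1)$ marks, so $\Gamma$ can be maintained with a counter at each position.

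For (i), let $Y$ be a leftmost occurrence, and let $v$ be the lowest node that covers it. Then $v$ is marked, since an earlier node with the same name would contain an earlier copy of $Y$. If $v$ is a leaf, we are done. Otherwise $Y$ contains the first position of a child of $v$ other than the first. This suffices if $v$ has at most four children. If it has more, they are all equal. Then $Y$ starts in the first child, as it could otherwise be shifted left by one child. So it contains the first position of the second child.

For (ii), let $Y$ have an earlier occurrence $Y'$. At each level we define a \emph{core}: a possibly empty sequence of consecutive nodes inside $Y$ that appear, with the same names and offsets, inside $Y'$. At level $0$ it is all of $Y$. A piece that lies in the core, together with $c$ symbols on either side, is cut and named in the same way in $Y'$. These pieces form the core of the next level.

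Any other node of the next level that meets $Y$ has a child that meets $Y$ and is either outside the core or among its first or last $c$ nodes. So the number of nodes that meet $Y$ and are outside the core grows by at most $2c$ per level. In total there are $O(ch^2)$ such nodes. Core nodes are not marked, and every position of $\Gamma$ in $Y$ comes from a marked node that meets $Y$. Hence we may take $\kappa=O(\log^2n\log^*n)$.
\end{proof}

\end{document}
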